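\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Constantly curved minimal surfaces in unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the constantly curved minimal immersions of the two-sphere into $\U(3)$, with no hypothesis on ramification. Up to congruence there are exactly three, of curvature $4$, $2$ and $1$, and all are $S^1$-invariant. Explicit examples show that $S^1$-invariance fails in $\U(n)$ for every $n\geq4$. We also study the local problem. For every $n$, we prove that no minimal surface in $\U(n)$ has constant negative curvature, and that one of constant positive curvature is a piece of a minimal two-sphere. Finally, a constantly curved minimal surface in a complex Grassmannian has constant K\"ahler angle. This completes the local classification of such surfaces in $\CP^n$.
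\end{abstract}

\maketitle

\section{Introduction}

We study minimal surfaces of constant curvature $K$ in the unitary group $\U(n)$. The model for this problem is the case of the round sphere $S^n$. There, E.~Calabi \cite{calabi67} showed that the Bor\r{u}vka spheres are the only compact examples with $K>0$. N.~Wallach \cite{wallach} proved that every local example with $K>0$ is a piece of one of them, K.~Kenmotsu \cite{kenmotsu76} described the flat examples, and R.~Bryant \cite{bryant} proved that $K<0$ does not occur, even locally.

Less is known for other symmetric spaces. Constantly curved minimal two-spheres in $\CP^n$ belong to Veronese sequences, by S.~Bando and Y.~Ohnita \cite{BO} and J.~Bolton et al.\ \cite{BJRW}. The local problem in $\CP^n$ (see \cite{kenmotsu97}) was solved by Q.-S.~Chi and Y.~Zheng \cite{CZ} for pseudoholomorphic curves, by Y.~Ohnita \cite{ohnita} for surfaces of constant K\"ahler angle, and by K.~Kenmotsu and K.~Masuda \cite{KM} for $n=2$. To our knowledge, the general case has remained open. Z.~Li and Z.-H.~Yu \cite{LY} treated two-spheres in $G_2(\C^4)$, and Z.~Jie and X.~Jiao \cite{JJ} recently removed unramifiedness hypotheses for a class of two-spheres in hyperquadrics. The work closest to ours is that of R.~Pacheco and M.~U.~Rehman \cite{PR}, who classified the constantly curved minimal immersions $S^2\to\U(3)$ of uniton number one. For uniton number two they proved, with the help of computer algebra, that the immersion is $S^1$-invariant and comes from the Veronese map $V_1^2$, provided that an associated holomorphic curve in $\CP^2$ is totally unramified.

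In Theorem \ref{thm:r2} we remove this hypothesis. It follows that $\U(3)$ contains exactly three constantly curved minimal two-spheres up to congruence, namely the images of $V_0^1$, $V_0^2$ and $V_1^2$ under the Cartan embedding. The proof compares orders of vanishing along the complex curve $1+z\bar z=0$ and needs no machine computation. (Complexification is used for a related purpose in \cite{PRflag}, and a valuation argument in \cite{JJ}.) The restriction to $\U(3)$ is necessary: in Theorem \ref{thm:example} we construct, for every $n\geq4$, a minimal two-sphere in $\U(n)$ with $K=1$ which is not $S^1$-invariant.

We also remove the hypothesis that the surface is a sphere. For every $n$, a minimal surface in $\U(n)$ with constant $K>0$ extends to a minimal two-sphere (Theorem \ref{thm:extension}), and constant $K<0$ is impossible (Theorem \ref{thm:negative}). Thus the three spheres above account for all minimal surfaces of nonzero constant curvature in $\U(3)$ (Theorem \ref{thm:U3}), and Bryant's nonexistence theorem holds in every irreducible symmetric space of compact type (Corollary \ref{cor:symmetric}). In complex Grassmannians, we show that constant curvature forces constant K\"ahler angle (Theorem \ref{thm:angle}). Together with Ohnita's theorem, this settles the local problem in $\CP^n$ for all $n$. We do not classify the flat minimal surfaces in $\U(n)$, nor the constantly curved minimal two-spheres when $n\geq4$.

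Our approach starts, as in \cite{PR}, from the extended solutions of K.~Uhlenbeck \cite{uhlenbeck} and their Grassmannian model, due to G.~Segal \cite{segal}. In \cite{CZ,PR}, Calabi's rigidity theorem \cite{calabi53} is applied to finite-dimensional Pl\"ucker embeddings. We apply his method to the infinite-dimensional Pl\"ucker embedding of the loop group \cite{PS}, so that no finiteness of the uniton number is needed. To exclude $K<0$, we combine an energy estimate for this embedding with the convexity argument behind J.~Bourgain's theorem \cite{bourgain} that trees do not embed bi-Lipschitzly in Hilbert space (see also \cite{LNP}).

\section{Preliminaries}

We use the conventions of \cite{PR}. The group $\U(n)$ carries the metric $h_n(\xi,\eta)=\frac18\tr\xi\eta^*$, and norms of matrices and operators are Hilbert--Schmidt norms. All surfaces are connected. For a map $\psi$ from a Riemann surface $M$ into $\U(n)$, write $\frac12\psi^{-1}d\psi=A_zdz+A_{\bar z}d\bar z$. Then $\psi$ is weakly conformal if and only if $\tr A_z^2=0$, and in that case
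\[
\psi^*h_n=\|A_z\|^2\,dzd\bar z .
\]
Minimal immersions are conformal harmonic immersions, and they are real analytic. If $\psi$ is harmonic, then $\tr A_z^2\,dz^2$ is holomorphic, so it vanishes when $M=S^2$. Two immersions are \emph{congruent} if they differ by left and right translations of $\U(n)$ and an isometry of the domain.

Let $\Omega\U(n)$ be the group of smooth loops $\gamma:S^1\to\U(n)$ with $\gamma(1)=I_n$. If $M$ is simply connected, a harmonic map $\psi$ has an \emph{extended solution} $\Psi:M\to\Omega\U(n)$, defined up to a constant left factor by
\begin{equation}\label{eq:ext}
\Psi^{-1}d\Psi=(1-\lambda^{-1})A_zdz+(1-\lambda)A_{\bar z}d\bar z,\qquad\lambda\in S^1 .
\end{equation}
Its value $\Psi_{-1}$ at $\lambda=-1$ is a left translate of $\psi$ \cite{uhlenbeck}. Let $\cH=L^2(S^1,\C^n)=\cH_+\oplus\cH_-$, where $\cH_+$ is spanned by the nonnegative powers of $\lambda$ and $\cH_-$ by the negative ones, and let $P_\pm$ be the projections.

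Consider a smooth family $W$ of subspaces of $\cH$ of one of two kinds: either $W=\gamma\cH_+$ for a smooth family $\gamma$ of smooth loops in $\GL_n(\C)$, or $\lambda W\subset W$ and $\lambda^r\cH_+\subset W\subset\cH_+$ for some $r$. Then $W=\Psi\cH_+$ for a unique smooth map $\Psi$ into $\Omega\U(n)$, and $\Psi$ is an extended solution if and only if
\begin{equation}\label{eq:segal}
\partial_{\bar z}\Gamma(W)\subset\Gamma(W),\qquad\lambda\,\partial_z\Gamma(W)\subset\Gamma(W);
\end{equation}
see \cite[Chapter 8]{PS} and \cite{segal}. By \eqref{eq:ext}, the second fundamental form $A'_W=\pi_W^\perp\circ\partial_z$ is given, for $x\in\C^n$, by
\begin{equation}\label{eq:AW}
A'_W(\Psi x)=-\lambda^{-1}\Psi A_zx,\qquad A'_W(\lambda^j\Psi x)=0\quad(j\geq1).
\end{equation}
In particular $\|A'_W\|=\|A_z\|$, as observed in \cite[Lemma 3.1]{PR}.

Every harmonic map $\psi:S^2\to\U(n)$ has an extended solution of the form
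\[
W=X\oplus\lambda^r\cH_+,\qquad X\subset\C^n\oplus\lambda\C^n\oplus\dots\oplus\lambda^{r-1}\C^n,
\]
where $X$ is a holomorphic subbundle. The least possible $r$ is the \emph{uniton number}. It satisfies $r<n$, and it is attained by a \emph{normalized} $W$, that is, one whose fibers span $\cH_+$ \cite{segal,uhlenbeck}. If $\sigma$ is a local holomorphic lift of the Pl\"ucker image of $X$, then \eqref{eq:AW} gives
\begin{equation}\label{eq:finite}
\psi^*h_n=\partial_z\partial_{\bar z}\log\|\sigma\|^2\,dzd\bar z .
\end{equation}
The map $\psi$ is \emph{$S^1$-invariant} \cite{BG} if it has an extended solution with values in the conjugacy class of a homomorphism $S^1\to\U(n)$. This is the case when $X=\bigoplus_j\lambda^jX_j$ with $X_j\subset\C^n$.

\subsection{Harmonic maps into complex Grassmannians}
The Cartan embedding $\iota:G_k(\C^n)\to\U(n)$, $\iota(\phi)=\pi_\phi-\pi_\phi^\perp$, is totally geodesic, and we give $G_k(\C^n)$ the induced metric. If $\psi=\iota\circ\phi$, then $A_z=-A'_\phi-A'_{\phi^\perp}$, so $A_z$ anticommutes with $\psi$. The K\"ahler angle $\vartheta$ of a conformal immersion $\phi$ satisfies
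\begin{equation}\label{eq:angle}
\cos\vartheta=\frac{\|A'_\phi\|^2-\|A'_{\phi^\perp}\|^2}{\|A'_\phi\|^2+\|A'_{\phi^\perp}\|^2}.
\end{equation}
We write $V_0^k,\dots,V_k^k:S^2\to\CP^k$ for the Veronese sequence \cite{BJRW}. The curve $V_0^k$ has homogeneous coordinates $\binom kj^{1/2}z^j$, and $V_j^k$ has curvature $4/(k+2j(k-j))$.

\subsection{Pl\"ucker coordinates}
We recall a construction from \cite[Chapter 7]{PS}. The vectors $\lambda^ke_j$, with $k\in\mathbb Z$ and $1\leq j\leq n$, form an orthonormal basis of $\cH$. Let $\mathcal S$ be the collection of finite sets $S$ of basis vectors having as many elements in $\cH_+$ as in $\cH_-$, and put $\cF=\ell^2(\mathcal S)$. For a Hilbert--Schmidt operator $T:\cH_+\to\cH_-$, let $\sigma_S(T)$ be the minor with columns $S\cap\cH_+$ and rows $S\cap\cH_-$, with $\sigma_\emptyset=1$. The map $\sigma=(\sigma_S)$ is holomorphic with values in $\cF$, and the Cauchy--Binet formula gives
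\begin{equation}\label{eq:CB}
\langle\sigma(T_1),\sigma(T_2)\rangle=\det(1+T_2^*T_1).
\end{equation}
If $T(z)$ is holomorphic and $W(z)$ is its graph, then
\begin{equation}\label{eq:potential}
\partial_z\partial_{\bar z}\log\det(1+T^*T)=\|A'_W\|^2,
\end{equation}
because both sides equal $\|(1+TT^*)^{-1/2}(\partial_zT)(1+T^*T)^{-1/2}\|^2$.

\section{Reduction to complete surfaces}

Let $M_K$ be the complete simply connected surface of curvature $K$. Put $D_K=\C$ if $K\geq0$, and let $D_K$ be the unit disc if $K<0$. About any point of $M_K$ there is a coordinate $z\in D_K$, centered at that point, in which the metric is $\partial_z\partial_{\bar z}\log\kappa(z\bar z)\,dzd\bar z$, where
\[
\kappa(x)=\begin{cases}(1+x)^{4/K}&\text{if }K>0,\\ e^x&\text{if }K=0,\\ (1-x)^{4/K}&\text{if }K<0.\end{cases}
\]
This chart covers $M_K$, except for the antipode of the center when $K>0$.

\begin{lemma}\label{lem:extension}
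Let $\psi$ be a minimal isometric immersion into $\U(n)$ of a disc in $D_K$ centered at $0$. Then $\psi$ extends to a minimal isometric immersion of $D_K$. Let $\Psi$ be its extended solution with $\Psi(0)=I_n$. Then $W(z)=\Psi(z)\cH_+$ is the graph of a Hilbert--Schmidt operator $T(z):\cH_+\to\cH_-$ which is holomorphic on $D_K$, with $T(0)=0$ and
\begin{equation}\label{eq:kernel}
\det\big(1+T(z')^*T(z)\big)=\kappa(z\overline{z'})\qquad(z,z'\in D_K).
\end{equation}
If $K>0$, then $4/K$ is an integer.
\end{lemma}

\begin{proof}
We use the normalized potential of \cite{DPW}. For $z$ near $0$ there is a smooth Birkhoff factorization $\Psi=\gamma_-\gamma_+$ \cite[Theorem 8.1.2]{PS}. Here $\gamma_+^{\pm1}$ extend holomorphically to $|\lambda|<1$, while $\gamma_-^{\pm1}$ extend holomorphically to $|\lambda|>1$ and equal $I_n$ at $\lambda=\infty$. In the identity
\[
\gamma_-^{-1}d\gamma_-=\gamma_+(\Psi^{-1}d\Psi)\gamma_+^{-1}-d\gamma_+\,\gamma_+^{-1},
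\]
the left side contains only negative powers of $\lambda$. By \eqref{eq:ext}, the only negative power on the right is $\lambda^{-1}$, and its coefficient is a multiple of $dz$. Hence $\gamma_-=I_n+\lambda^{-1}F(z)+\cdots$ is holomorphic in $z$, and
\begin{equation}\label{eq:ode}
\partial_z\gamma_-=\lambda^{-1}\gamma_-F'(z),\qquad\gamma_-|_{z=0}=I_n .
\end{equation}
Since $\gamma_-^{\pm1}$ preserve $\cH_-$, the space $W=\gamma_-\cH_+$ is the graph of
\begin{equation}\label{eq:T}
T=P_-\gamma_-P_+\gamma_-^{-1}|_{\cH_+}.
\end{equation}
The Hankel operator $P_-\gamma_-P_+$ has a smooth symbol, so $T$ is Hilbert--Schmidt and holomorphic in $z$. For $x\in\C^n$ we have $Tx=(\gamma_--I_n)x$. Thus the entries of $F$ are among the coordinates of $\sigma(z):=\sigma(T(z))$.

We now argue as in \cite{calabi53}. The function $\tau(z,w)=\langle\sigma(z),\sigma(\bar w)\rangle$ is holomorphic near $(0,0)$ and equals $1$ when $zw=0$. By \eqref{eq:AW} and \eqref{eq:potential}, the function $\partial_z\partial_w\log(\tau(z,w)/\kappa(zw))$ vanishes on $w=\bar z$, hence identically. Therefore $\tau(z,w)=\kappa(zw)$. Writing $\sigma(z)=\sum v_jz^j$ and $\kappa(x)=\sum\kappa_jx^j$, we obtain $\|v_j\|^2=\kappa_j$. If $K>0$, all the binomial coefficients $\binom{4/K}{j}$ are therefore nonnegative, so $4/K$ is an integer. In all three cases the series $\sum v_jz^j$ converges on $D_K$. Hence $F$ extends holomorphically to $D_K$.

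The linear equation \eqref{eq:ode} now has a solution on all of $D_K$. This solution is invertible, holomorphic in $(z,\lambda^{-1})\in D_K\times\C$, and equal to $I_n$ at $\lambda=\infty$. The family $W=\gamma_-\cH_+$ satisfies \eqref{eq:segal}, so it defines an extended solution and a harmonic map on $D_K$. By analyticity, these extend $\Psi$ and $\psi$. Formula \eqref{eq:T} extends $T$. The identities \eqref{eq:kernel} and $\tr A_z^2=0$ hold near $0$, hence everywhere. By \eqref{eq:AW} and \eqref{eq:potential}, the extension of $\psi$ is isometric.
\end{proof}

\begin{theorem}\label{thm:extension}
Let $M$ be a simply connected surface of constant curvature $K$, not necessarily complete, and let $\psi:M\to\U(n)$ be a minimal isometric immersion. Then $\psi=\widehat\psi\circ\delta$, where $\delta:M\to M_K$ is a local isometry and $\widehat\psi:M_K\to\U(n)$ is a minimal isometric immersion. If $K>0$, then $K=4/m$ for a positive integer $m$.
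\end{theorem}

\begin{proof}
Let $\delta$ be a developing map, and use it to identify a small disc in $M$ with a disc in $M_K$. For $K\leq0$, Lemma \ref{lem:extension} provides $\widehat\psi$. For $K>0$, apply the lemma at two points of the disc. The two extensions are defined on the complements of two distinct points of $M_K$. They agree on the connected intersection of these sets by analyticity, and so define $\widehat\psi$. Finally, the analytic maps $\psi$ and $\widehat\psi\circ\delta$ agree on a disc, hence on $M$.
\end{proof}

\section{Negative curvature and the K\"ahler angle}

\subsection{Nonexistence for $K<0$}
For a loop $\gamma$, let $\dot\gamma$ be its derivative with respect to $\theta$, where $\lambda=e^{i\theta}$, and let $\|\dot\gamma\|_2$ be its $L^2$ norm for the measure $d\theta/2\pi$. The next lemma says that many loops of small energy cannot have nearly orthogonal Pl\"ucker vectors. Its first step is the familiar relation between the energy of a loop and the generator of rotations on $\cF$ (compare \cite{PS}).

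\begin{lemma}\label{lem:overlap}
Let $\gamma_1,\dots,\gamma_N\in\Omega\U(n)$ be such that each $\gamma_j\cH_+$ is the graph of a Hilbert--Schmidt operator $T_j:\cH_+\to\cH_-$, and put $u_j=\sigma(T_j)/\|\sigma(T_j)\|$. If $\frac1{2N}\sum_j\|\dot\gamma_j\|_2^2\leq E$, then
\[
\frac1{N^2}\sum_{j,k}|\langle u_j,u_k\rangle|^2\geq\frac14\,e^{-4\sqrt{nE}} .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $E>0$. Give the basis vector $\lambda^ke_j$ the weight $|k+\frac12|$, and let $\wt S$ be the sum of the weights of the elements of $S\in\mathcal S$. Let $\gamma$ be one of the loops, with corresponding $T$, $u$ and $W=\gamma\cH_+$. We claim that
\begin{equation}\label{eq:energy}
\sum_S\wt(S)\,|u_S|^2=\tfrac12\|\dot\gamma\|_2^2 .
\end{equation}
For a basis vector $b$, multiply the row or column of $T$ indexed by $b$ by $\sqrt y$, and differentiate $\log\|\sigma(T)\|^2=\log\det(1+T^*T)$ at $y=1$. This gives
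\[
\sum_{S\ni b}|u_S|^2=
\begin{cases}
\langle T(1+T^*T)^{-1}T^*b,b\rangle=\|\pi_Wb\|^2&\text{if }b\in\cH_-,\\
\langle T^*T(1+T^*T)^{-1}b,b\rangle=\|\pi_W^\perp b\|^2&\text{if }b\in\cH_+.
\end{cases}
\]
Write $\gamma^{-1}=\sum c_l\lambda^l$. Since $\pi_W=\gamma P_+\gamma^{-1}$, the left side of \eqref{eq:energy} equals
\[
\sum_{k<0}\big|k+\tfrac12\big|\sum_{l\geq-k}\|c_l\|^2+\sum_{k\geq0}\big(k+\tfrac12\big)\sum_{l<-k}\|c_l\|^2=\tfrac12\sum_ll^2\|c_l\|^2 .
\]
This proves \eqref{eq:energy}, because $\gamma$ is unitary.

Let $\Pi$ be the orthogonal projection of $\cF$ onto the coordinates $S$ with $\wt S\leq2E$. For every $\beta>0$,
\[
\rank\Pi\leq e^{2\beta E}\prod_{k\geq0}\big(1+e^{-\beta(k+1/2)}\big)^{2n}\leq e^{2\beta E+2n/\beta}.
\]
Taking $\beta=\sqrt{n/E}$ gives $\rank\Pi\leq e^{4\sqrt{nE}}$. Put $R=\frac1N\sum_ju_ju_j^*$. By \eqref{eq:energy} and Markov's inequality, $\tr R\Pi\geq\frac12$. The Cauchy--Schwarz inequality then gives $\frac14\leq\tr(R^2)\rank\Pi$, and $\tr(R^2)$ is the quantity to be estimated.
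\end{proof}

\begin{theorem}\label{thm:negative}
No surface of constant negative curvature admits a minimal isometric immersion into $\U(n)$.
\end{theorem}

\begin{proof}
Suppose otherwise. By Theorem \ref{thm:extension}, there is a minimal isometric immersion of the whole hyperbolic plane $M_K$, with extended solution $\Psi$. Put $s=-4/K>0$, and consider the map
\[
\Xi=\dot\Psi\Psi^{-1}:M_K\to L^2(S^1,\mathfrak u(n)).
\]
By \eqref{eq:ext}, we have $d\Xi=i\Psi(\lambda^{-1}A_zdz-\lambda A_{\bar z}d\bar z)\Psi^{-1}$, so $\Xi$ is Lipschitz. Moreover,
\begin{equation}\label{eq:Xi}
\|\dot\gamma\|_2=\|\Xi(\zeta)-\Xi(p)\|_2\qquad\text{for }\gamma=\Psi(p)^{-1}\Psi(\zeta).
\end{equation}

We realize $M_K$ as the upper half-plane. For any $p$, Lemma \ref{lem:extension} applies to $\Psi(p)^{-1}\Psi$ in a disc coordinate $z$ centered at $p$. By \eqref{eq:CB} and \eqref{eq:kernel}, the unit Pl\"ucker vectors $u(\zeta)$ of the loops $\Psi(p)^{-1}\Psi(\zeta)$ satisfy
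\begin{equation}\label{eq:overlap}
|\langle u(\zeta),u(\zeta')\rangle|^2=\left(\frac{(1-|z|^2)(1-|z'|^2)}{|1-z\overline{z'}|^2}\right)^{s}=\left(\frac{4\,\mathrm{Im}\,\zeta\;\mathrm{Im}\,\zeta'}{|\zeta-\overline{\zeta'}|^2}\right)^{s}.
\end{equation}
The right side does not depend on $p$.

For $\zeta=x+iy$, an integer $\ell\geq1$ and $N=2^\ell$, let $L_\ell(\zeta)$ be the set of the $N$ points
\[
\zeta_j=x+(j+i)\,y/N,\qquad0\leq j<N .
\]
The variance of $\Xi$ on this set is
\[
v_\ell(\zeta)=\frac1{2N^2}\sum_{j,k}\|\Xi(\zeta_j)-\Xi(\zeta_k)\|_2^2=\min_{\xi}\frac1N\sum_j\|\Xi(\zeta_j)-\xi\|_2^2 .
\]
We can choose $p$ among the $\zeta_k$ so that $\frac1{2N}\sum_j\|\Xi(\zeta_j)-\Xi(p)\|_2^2\leq v_\ell(\zeta)$. Lemma \ref{lem:overlap}, together with \eqref{eq:Xi} and \eqref{eq:overlap}, then gives
\[
\frac14\,e^{-4\sqrt{nv_\ell(\zeta)}}\leq\frac1{N^2}\sum_{j,k}\Big(1+\frac{(j-k)^2}4\Big)^{-s}\leq\frac3{\sqrt N}+\Big(\frac4N\Big)^s .
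\]
For the last inequality, separate the pairs with $|j-k|\leq\sqrt N$ from the others. Hence there are constants $c>0$ and $\ell_0$, depending only on $n$ and $s$, such that
\begin{equation}\label{eq:variance}
v_\ell(\zeta)\geq c\,\ell^2\qquad\text{for all $\zeta$ and all $\ell\geq\ell_0$.}
\end{equation}

Now put
\[
d_\ell=\sup_\zeta\,2^{-\ell}\sum_{\zeta'\in L_\ell(\zeta)}\|\Xi(\zeta')-\Xi(\zeta)\|_2^2 .
\]
This is finite, because $\Xi$ is Lipschitz and, for fixed $\ell$, the configurations $(\zeta,L_\ell(\zeta))$ are all isometric. The set $L_{2\ell}(\zeta)$ is the disjoint union of the sets $L_\ell(\zeta')$ with $\zeta'\in L_\ell(\zeta)$. For such a $\zeta'$ and for $\zeta''\in L_\ell(\zeta')$, write $\xi_1=\Xi(\zeta')-\Xi(\zeta)$ and $\xi_2=\Xi(\zeta'')-\Xi(\zeta')$. Then
\[
\|\Xi(\zeta'')-\Xi(\zeta)\|_2^2=2\|\xi_1\|_2^2+2\|\xi_2\|_2^2-\|\xi_1-\xi_2\|_2^2 .
\]
For fixed $\zeta'$, the mean of $\|\xi_1-\xi_2\|_2^2$ over $\zeta''$ is at least $v_\ell(\zeta')$. Averaging over $\zeta''$ and $\zeta'$ and using \eqref{eq:variance}, we obtain $d_{2\ell}\leq4d_\ell-c\ell^2$, that is,
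\[
\frac{d_{2\ell}}{(2\ell)^2}\leq\frac{d_\ell}{\ell^2}-\frac c4\qquad(\ell\geq\ell_0).
\]
Iterating this inequality makes $d_\ell$ negative for some $\ell$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:symmetric}
An irreducible Riemannian symmetric space of compact type contains no minimal surface of constant negative curvature.
\end{corollary}

\begin{proof}
The statement is local, so we may take the space $G/H$ to be simply connected. Compose the Cartan immersion $G/H\to G$ with a faithful unitary representation of $G$. The result is a totally geodesic immersion into some $\U(n)$. It induces a $G$-invariant metric, so it is a homothety by irreducibility, and Theorem \ref{thm:negative} applies.
\end{proof}

\begin{remark}
By Theorems \ref{thm:extension} and \ref{thm:negative}, the constant curvature of a minimal surface in a unitary group is $0$ or $4/m$ with $m$ a positive integer. All these values occur. The map $\iota\circ V_0^m$ has $K=4/m$, and $(x,y)\mapsto e^{x\xi}e^{y\eta}$ is a flat minimal immersion for any orthonormal $\xi,\eta\in\mathfrak u(n)$.
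\end{remark}

\subsection{Surfaces in complex Grassmannians}
For maps into a Grassmannian, the determinant \eqref{eq:kernel} factors. The flat case of the following proof is modeled on Cram\'er's theorem about the factors of a Gaussian law.

\begin{theorem}\label{thm:angle}
Every constantly curved minimal immersion $\phi$ of an oriented surface into $G_k(\C^n)$ has constant K\"ahler angle.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:negative}, $K\geq0$. Apply Lemma \ref{lem:extension} to $\psi=\iota\circ\phi$ near any point, and put $Q=\psi(0)$. Since $\psi^2=I_n$ and $\psi$ anticommutes with $A_z$ and $A_{\bar z}$, the map $Q\Psi_{-\lambda}\psi$ solves \eqref{eq:ext}. It equals $I_n$ at $z=0$, so it coincides with $\Psi_\lambda$. The unitary involution $\nu$ of $\cH$ given by $(\nu u)(\lambda)=Qu(-\lambda)$ therefore satisfies
\[
\nu(\lambda^j\Psi x)=(-1)^j\lambda^j\Psi\psi x\qquad(x\in\C^n).
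\]
It preserves $\cH_\pm$ and $W$, so it commutes with $T(z)$ for $z$ near $0$, and hence for all $z\in\C$. Decompose $T=T_+\oplus T_-$ according to the eigenspaces of $\nu$. The functions $\tau_\pm(z,w)=\det(1+T_\pm(\bar w)^*T_\pm(z))$ are entire on $\C^2$, they equal $1$ when $zw=0$, and
\[
\tau_+(z,w)\,\tau_-(z,w)=\kappa(zw).
\]
Applying \eqref{eq:potential} in each eigenspace and using \eqref{eq:AW}, we get
\begin{equation}\label{eq:two}
\partial_z\partial_{\bar z}\log\tau_+(z,\bar z)=\|A'_\phi\|^2,\qquad\partial_z\partial_{\bar z}\log\tau_-(z,\bar z)=\|A'_{\phi^\perp}\|^2 .
\end{equation}

Both $\tau_\pm(z,\bar z)$ are at least $1$, so both are at most $\kappa(|z|^2)$. By \eqref{eq:CB} and the Cauchy--Schwarz inequality,
\[
|\tau_\pm(z,w)|^2\leq\kappa(|z|^2)\,\kappa(|w|^2).
\]
If $K>0$, the $\tau_\pm$ are thus polynomials. They divide $(1+zw)^{4/K}$, so they are powers of $1+zw$. If $K=0$, they have no zeros, and $\log\tau_\pm$ is entire with real part at most $(|z|^2+|w|^2)/2$. It is therefore a polynomial of degree at most two. Since it vanishes when $zw=0$, it is a multiple of $zw$. In both cases $\tau_\pm=\kappa(zw)^{c_\pm}$ for constants $c_\pm$. By \eqref{eq:angle} and \eqref{eq:two}, $\vartheta$ is locally constant.
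\end{proof}

Ohnita \cite{ohnita} proved that a minimal surface in $\CP^n$ with constant curvature and constant K\"ahler angle either is a piece of a member of a Veronese sequence, or is flat and totally real. The flat totally real ones are described by Kenmotsu \cite{kenmotsu85}. Theorem \ref{thm:angle} thus gives:

\begin{corollary}\label{cor:CPn}
Every constantly curved minimal surface in $\CP^n$ either is flat and totally real, or is locally unitarily congruent to a piece of some $V_j^k:S^2\to\CP^k\subset\CP^n$.
\end{corollary}

\section{Constantly curved minimal immersions into $\U(3)$}

\subsection{Uniton number $r=2$}
We begin with a class of extended solutions in arbitrary dimension, which will also supply the examples of Section \ref{sec:examples}. For $x,y\in\C^n$ we write $x\cdot y=\sum x_jy_j$.

\begin{lemma}\label{lem:fgq}
Let $f,g:\C\to\C^n$ be nonzero polynomial maps with $g\cdot f=g\cdot f'=0$, and let $q$ be a rational function. The bundle defined, away from a finite set, by
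\begin{equation}\label{eq:X}
X=\{cf+\lambda y:\ c\in\C,\ y\in\C^n,\ g\cdot y=cq\}
\end{equation}
extends holomorphically to $S^2$, and $W=X\oplus\lambda^2\cH_+$ is an extended solution. Up to a linear isometry, $(f\otimes g,q)$ is a lift of the Pl\"ucker image of $X$.

When $n=3$, every normalized extended solution on $S^2$ of uniton number two has this form, with $f$ a nowhere vanishing lift of a linearly full curve in $\CP^2$ and $g=f\times f'$.
\end{lemma}

\begin{proof}
The bundle $X$ depends rationally on $z$, so it extends. Modulo $\lambda^2\cH_+$, the operators $\lambda$ and $\lambda\partial_z$ map sections of $X$ into the span of $\lambda f$ and $\lambda f'$, which lies in $X$. So $\lambda W\subset W$ and \eqref{eq:segal} hold away from a finite set, and everywhere by continuity. Locally, choose holomorphic $y_0,\dots,y_{n-1}$ with $g\cdot y_0=q$ and $\det(y,y_1,\dots,y_{n-1})=g\cdot y$ for all $y$. The two components of $(f+\lambda y_0)\wedge\lambda y_1\wedge\dots\wedge\lambda y_{n-1}$ are then $f\otimes g$ and $q$.

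The last assertion is contained in \cite[Lemma 5.2]{PR}; we recall the argument. Away from a finite set, let $X_0$ be the projection of $X$ to its constant term, and let $X_1=\{y:\lambda y\in X\}$. Then $X_1$ contains $X_0$ and the derivatives of its sections. We have $X_1\neq\C^3$ because the uniton number is two, and $X_0$ is linearly full because $W$ is normalized. Thus $X_0$ is not constant, which forces $\rank X_0=1$ and $\rank X_1=2$. So $X_0=[f]$, and $X_1$ is the kernel of $g=f\times f'$. Finally, $X$ is spanned by $\lambda X_1$ and a rational section $f+\lambda y_0$, and we take $q=g\cdot y_0$.
\end{proof}

\begin{theorem}\label{thm:r2}
Every constantly curved minimal immersion $\psi:S^2\to\U(3)$ of uniton number two is $S^1$-invariant, and is congruent to $\iota\circ V_1^2$.
\end{theorem}

\begin{proof}
Choose $z$ so that $\psi^*h_3=m\,t^{-2}dzd\bar z$, where $t=1+z\bar z$ and $m=4/K$. Let $f$, $g=f\times f'$ and $q$ be as in Lemma \ref{lem:fgq}, and put
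\[
a=\|f\|^2,\qquad b=\|g\|^2,\qquad\omega=\det(f,f',f'')\not\equiv0 .
\]
Since $g\times g'=\omega f$, the curve $[g]$ is also linearly full, and
\begin{equation}\label{eq:gammas}
\gamma_0:=\partial_z\partial_{\bar z}\log a=\frac b{a^2},\qquad\gamma_1:=\partial_z\partial_{\bar z}\log b=\frac{|\omega|^2a}{b^2}.
\end{equation}
Write $(f\otimes g,q)=u\sigma$, where $u$ is a rational function and $\sigma$ is a nowhere vanishing polynomial map. By \eqref{eq:finite}, the function $\log(\|\sigma\|^2/t^m)$ is harmonic on $\C$. It has at most logarithmic growth, so it is constant. Hence $\sigma$ has degree $m$ and, after rescaling $u$,
\begin{equation}\label{eq:main}
ab+|q|^2=|u|^2\,t^m .
\end{equation}
The component $u^{-1}f\otimes g$ of $\sigma$ is a polynomial of degree at most $m$, so the degrees of the curves $[f]$ and $[g]$ add up to at most $m$. Each is at least two. Therefore
\begin{equation}\label{eq:lower}
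m\geq4,\quad\text{and $f$ has degree two if $m=4$.}
\end{equation}

From now on we replace $\bar z$ by an independent variable $w$. Thus $t=1+zw$, the functions $a$ and $b$ are polynomials in $z$ and $w$, and $|q|^2$ means $q(z)\overline{q(\bar w)}$. The identities above remain valid. Let $\ord$ be the order of vanishing of a rational function along the irreducible curve $t=0$. A nonzero function of only one of the variables has order zero. Differentiation lowers the order by at most one, so
\begin{equation}\label{eq:ord}
\ord\,\partial_z\partial_w\log(1+v)\geq\ord v-2\qquad\text{whenever }\ord v\geq1 .
\end{equation}
We suppose that $q\not\equiv0$ and derive a contradiction in two steps.

\medskip
\textbf{Step 1: $m=4$.} By \eqref{eq:main},
\[
ab=-|q|^2\big(1-|u/q|^2\,t^m\big).
\]
Hence $\ord a=\ord b=0$, and $\ord\gamma_0=\ord\gamma_1=0$ by \eqref{eq:gammas}. Applying $\partial_z\partial_w\log$ to this identity and using \eqref{eq:ord}, we obtain
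\begin{equation}\label{eq:sum}
\ord(\gamma_0+\gamma_1)\geq m-2\geq2 .
\end{equation}
So $-\gamma_0/\gamma_1=1+v$ with $\ord v\geq m-2$, and \eqref{eq:ord} shows that $\partial_z\partial_w\log(\gamma_0/\gamma_1)$ has order at least $m-4$. On the other hand, $\gamma_0/\gamma_1=b^3/(|\omega|^2a^3)$, and therefore
\[
\partial_z\partial_w\log(\gamma_0/\gamma_1)=3(\gamma_1-\gamma_0)=6\gamma_1-3(\gamma_0+\gamma_1).
\]
The right side has order zero. Thus $m\leq4$, and $m=4$ by \eqref{eq:lower}.

\medskip
\textbf{Step 2: the case $m=4$.} By \eqref{eq:lower}, $f=Bf_0$ with $f_0=(1,\sqrt2z,z^2)$ and $B\in\GL_3(\C)$. Rescaling $f$, and $g$, $q$, $u$ accordingly, we may assume that $H=B^*B$ has determinant $1$. Let $J$ be the antidiagonal matrix with entries $1,-1,1$. Then $f_0\times f_0'=\sqrt2Jf_0$ and $\det(f_0,f_0',f_0'')=2\sqrt2$. Consequently
\[
a=f_0^*Hf_0,\qquad b=2b_0\ \text{ with }\ b_0=f_0^*J\bar H^{-1}Jf_0,\qquad|\omega|^2=8 .
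\]
By \eqref{eq:gammas}, $\gamma_0+\gamma_1=2(a^3+b_0^3)/(ab_0)^2$. So \eqref{eq:sum} shows that $t^2$ divides
\[
a^3+b_0^3=\prod_{\varepsilon^3=1}(a+\varepsilon b_0).
\]
Since $t$ does not divide $a$, it divides exactly one of these three factors. The conjugation $v(z,w)\mapsto\overline{v(\bar w,\bar z)}$ fixes $a$, $b_0$ and $t$, and exchanges the two factors with $\varepsilon\neq1$. Hence $t^2$ divides $a+b_0$. This polynomial has degree at most two in each variable, so $a+b_0=ct^2=cf_0^*f_0$ for a constant $c$. In other words,
\[
cI_3-H=J\bar H^{-1}J .
\]
Let $0<h_1\leq h_2\leq h_3$ be the eigenvalues of $H$. Comparing the ordered eigenvalues of the two sides gives $c-h_j=1/h_j$ for each $j$. So every $h_j$ equals $h_1$ or $1/h_1$, and $1=h_1h_2h_3$ is an odd power of $h_1$. Therefore $H=I_3$ and $a=t^2$. This contradicts $\ord a=0$.

\medskip
We conclude that $q=0$. Then \eqref{eq:X} reads $X=X_0\oplus\lambda X_1$, where $X_0=[f]$ and $X_1$ is spanned by $f$ and $f'$. So $\psi$ is $S^1$-invariant. By \eqref{eq:main}, each irreducible factor of $a$ either is $t$ or depends on only one variable. The second possibility is excluded because $a(z,\bar z)>0$ for all $z$. Thus $a=Ct^k$ for some $C>0$ and some $k$, which means that the $k+1$ coefficients of $f$ are mutually orthogonal, with squared norms $C\binom kj$. It follows that $k=2$ and that $X_0=V_0^2$ after a unitary transformation. Then $\Psi=\pi_{V_0^2}+\lambda\pi_{V_1^2}+\lambda^2\pi_{V_2^2}$, and $\Psi_{-1}=-\iota\circ V_1^2$.
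\end{proof}

\subsection{The classification}
We regard $V_0^1$ as a map into $\CP^1\subset\CP^2$.

\begin{theorem}\label{thm:U3}
Let $\psi:M\to\U(3)$ be a minimal immersion with constant curvature $K\neq0$. Then $K$ equals $4$, $2$ or $1$, and $\psi$ is locally congruent to a piece of
\[
\iota\circ V_0^1,\qquad\iota\circ V_0^2\qquad\text{or}\qquad\iota\circ V_1^2,
\]
respectively. If $M=S^2$, the congruence is global and $\psi$ is $S^1$-invariant.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:extension} and \ref{thm:negative}, we may assume that $M=S^2$. The uniton number is then one or two, and the second case is Theorem \ref{thm:r2}.

The first case is \cite[Theorem 5.1]{PR}. Here $W=X_0\oplus\lambda\cH_+$, so $\psi$ is $S^1$-invariant and congruent to $\iota\circ X_0$, where $X_0$ is holomorphic of rank one or two. If the rank is two, then $\iota\circ X_0=-\iota\circ X_0^\perp$, and $X_0^\perp$ becomes holomorphic after a reflection of $S^2$. So we may assume that $X_0$ is a constantly curved holomorphic curve in $\CP^2$. By Calabi's theorem \cite{calabi53}, it is unitarily congruent to $V_0^1$ or $V_0^2$.
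\end{proof}

\section{Immersions of $S^2$ into $\U(n)$ that are not $S^1$-invariant}\label{sec:examples}

If $\psi$ is $S^1$-invariant, then $\Psi_{-1}^2=I_n$, so a translate of $\psi$ takes values in a Cartan-embedded Grassmannian. For any map with the latter property, $A_z$ and $A_z^*$ anticommute with a common involution, and so
\begin{equation}\label{eq:odd}
\tr(A_z^2A_z^*)=0 .
\end{equation}
Condition \eqref{eq:odd} is invariant under congruence.

\begin{theorem}\label{thm:example}
For every $n\geq4$ there is a minimal immersion $S^2\to\U(n)$, with $K=1$ and uniton number two, which is not congruent to a map into a Cartan-embedded Grassmannian. In particular, it is not $S^1$-invariant.
\end{theorem}

\begin{proof}
For $1/\sqrt5\leq\rho\leq1$, put
\[
\alpha=\rho+2\rho^2-\rho^3,\qquad\beta=\rho^{-1}+2\rho^{-2}-\rho^{-3},\qquad\mu=\rho^{-3}(1-\rho)^4(1+\rho)^2 .
\]
Then $\alpha>0$, and expanding gives
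\begin{equation}\label{eq:identities}
\alpha+\beta+\mu=4,\qquad\alpha\beta+\rho^2+\rho^{-2}=6,\qquad\alpha\rho^{-2}+\beta\rho^2=4 .
\end{equation}
By the second identity, we can define $\epsilon\geq0$ by
\[
\epsilon^2=\beta-\frac{4\rho^2}\alpha=\frac{(1-\rho^2)(5\rho^2-1)}{\alpha\rho^2}.
\]
Consider the data
\begin{gather*}
f=\big(1,\ \sqrt\alpha\,z,\ \rho z^2,\ 0,\ 0\big),\qquad q=\sqrt\mu\,z,\\
g=\Big(\rho z^2,\ -\frac{2\rho}{\sqrt\alpha}\,z,\ 1,\ \sqrt{\rho^{-2}-\rho^2}\,z^2,\ \epsilon z\Big).
\end{gather*}
They satisfy $g\cdot f=g\cdot f'=0$, so Lemma \ref{lem:fgq} yields a harmonic map $\psi_\rho:S^2\to\U(5)$ of uniton number at most two. With $x=z\bar z$, the identities \eqref{eq:identities} give
\[
\|f\|^2\|g\|^2+|q|^2=(1+\alpha x+\rho^2x^2)(1+\beta x+\rho^{-2}x^2)+\mu x=(1+x)^4 .
\]
By \eqref{eq:finite}, $\psi_\rho$ is a minimal immersion of $S^2$ with $K=1$.

At $z=0$ we have $\Psi=\diag(1,\lambda,\lambda^2,\lambda,\lambda)$. Apply \eqref{eq:AW} to the following sections of $W$:
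\[
f+\lambda qe_3,\qquad\lambda^2e_3,\qquad\lambda(e_j-g_je_3)\quad(j=2,4,5).
\]
This gives, at $z=0$,
\[
A_ze_1=-\sqrt\alpha\,e_2-\sqrt\mu\,e_3,\quad A_ze_2=-\frac{2\rho}{\sqrt\alpha}\,e_3,\quad A_ze_3=A_ze_4=0,\quad A_ze_5=\epsilon e_3 .
\]
Hence $\tr(A_z^2A_z^*)=-2\rho\sqrt\mu$, and \eqref{eq:odd} fails when $\rho<1$. The uniton number is then exactly two, since maps of uniton number one are $S^1$-invariant.

For $\rho=1/\sqrt5$ we have $\epsilon=0$. The fifth coordinates of $f$ and $g$ can then be dropped, and the same computation gives an example in $\U(4)$. For $n>4$, compose it with the inclusion $\U(4)\subset\U(n)$.
\end{proof}

\begin{remark}
For $\rho=1$ we have $q=0$ and $[f]=V_0^2$. So the family $\psi_\rho$ joins $\iota\circ V_1^2$ to the example in $\U(4)$, through minimal two-spheres in $\U(5)$ with $K=1$.
\end{remark}

For $n\leq2$ the uniton number is at most one. Theorems \ref{thm:U3} and \ref{thm:example} therefore give:

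\begin{corollary}
All constantly curved minimal immersions $S^2\to\U(n)$ are $S^1$-invariant if and only if $n\leq3$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BO} S.~Bando and Y.~Ohnita, \emph{Minimal 2-spheres with constant curvature in $P_n(\mathbb C)$}, J. Math. Soc. Japan \textbf{39} (1987), 477--487.

\bibitem{BJRW} J.~Bolton, G.~R.~Jensen, M.~Rigoli, and L.~M.~Woodward, \emph{On conformal minimal immersions of $S^2$ into $\CP^n$}, Math. Ann. \textbf{279} (1988), 599--620.

\bibitem{bourgain} J.~Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. \textbf{56} (1986), 222--230.

\bibitem{bryant} R.~L.~Bryant, \emph{Minimal surfaces of constant curvature in $S^n$}, Trans. Amer. Math. Soc. \textbf{290} (1985), 259--271.

\bibitem{BG} F.~E.~Burstall and M.~A.~Guest, \emph{Harmonic two-spheres in compact symmetric spaces, revisited}, Math. Ann. \textbf{309} (1997), 541--572.

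\bibitem{calabi53} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem{calabi67} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. \textbf{1} (1967), 111--125.

\bibitem{CZ} Q.-S.~Chi and Y.~Zheng, \emph{Rigidity of pseudo-holomorphic curves of constant curvature in Grassmann manifolds}, Trans. Amer. Math. Soc. \textbf{313} (1989), 393--406.

\bibitem{DPW} J.~Dorfmeister, F.~Pedit, and H.~Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. \textbf{6} (1998), 633--668.

\bibitem{JJ} Z.~Jie and X.~Jiao, \emph{Veronese classification of constant-curvature minimal two-spheres in complex hyperquadrics}, arXiv:2611.34191.

\bibitem{kenmotsu76} K.~Kenmotsu, \emph{On minimal immersions of $\mathbb R^2$ into $S^N$}, J. Math. Soc. Japan \textbf{28} (1976), 182--191.

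\bibitem{kenmotsu85} K.~Kenmotsu, \emph{On minimal immersions of $\mathbb R^2$ into $P^n(\mathbb C)$}, J. Math. Soc. Japan \textbf{37} (1985), 665--682.

\bibitem{kenmotsu97} K.~Kenmotsu, \emph{On Veronese--Bor\r{u}vka spheres}, Arch. Math. (Brno) \textbf{33} (1997), 37--40.

\bibitem{KM} K.~Kenmotsu and K.~Masuda, \emph{On minimal surfaces of constant curvature in two-dimensional complex space form}, J. Reine Angew. Math. \textbf{523} (2000), 69--101.

\bibitem{LNP} J.~R.~Lee, A.~Naor, and Y.~Peres, \emph{Trees and Markov convexity}, Geom. Funct. Anal. \textbf{18} (2009), 1609--1659.

\bibitem{LY} Z.~Li and Z.-H.~Yu, \emph{Constant curved minimal 2-spheres in $G(2,4)$}, Manuscripta Math. \textbf{100} (1999), 305--316.

\bibitem{ohnita} Y.~Ohnita, \emph{Minimal surfaces with constant curvature and K\"ahler angle in complex space forms}, Tsukuba J. Math. \textbf{13} (1989), 191--207.

\bibitem{PRflag} R.~Pacheco and M.~U.~Rehman, \emph{Primitive immersions of constant curvature of surfaces into flag manifolds}, arXiv:2502.15502.

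\bibitem{PR} R.~Pacheco and M.~U.~Rehman, \emph{Constantly curved minimal immersions of the two-sphere in unitary groups}, arXiv:2609.12962.

\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, Oxford, 1986.

\bibitem{segal} G.~Segal, \emph{Loop groups and harmonic maps}, Advances in homotopy theory, London Math. Soc. Lecture Note Ser., vol.~139, Cambridge University Press, 1989, pp.~153--164.

\bibitem{uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

\bibitem{wallach} N.~R.~Wallach, \emph{Extension of locally defined minimal immersions into spheres}, Arch. Math. (Basel) \textbf{21} (1970), 210--213.

\end{thebibliography}

\end{document}
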